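# A short proof that the Mahler measure of the Jones polynomial converges under twisting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Champanerkar and Kofman proved that the Mahler measure of the Jones polynomial converges when full twists are added to any number of strands of a link. Their proof combines the representation theory of the Temperley–Lieb algebra with the Boyd–Lawton limit theorem. We give a complete proof from the Kauffman skein relation and Jensen's formula. The representation theory is replaced by one isotopy, and the limit theorem is proved from one elementary inequality. The argument also covers colored Jones polynomials and twisting in several places.

## 1. Introduction

Let $\mathbb T$ be the unit circle. All integrals are taken with respect to Haar probability measure. The Mahler measure of a Laurent polynomial $P$ in $r$ variables is
$$M(P)=\exp\int_{\mathbb T^r}\log|P|,\qquad M(0)=0.$$
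It is multiplicative, and Jensen's formula says that $M(z-\gamma)=\max(1,|\gamma|)$.

Let $L$ be an oriented link, and let $U$ be an unknot encircling $n$ of its strands, which may be oriented in any way. Let $L_m$ be obtained by adding $m$ full twists to these strands, that is, by $-1/m$ surgery on $U$. Write $V_L(t)$ for the Jones polynomial.

**Theorem 1** (Champanerkar–Kofman [CK, Theorem 2.2]). *There is a two-variable polynomial $P$ with integer coefficients such that $M(V_{L_m})\to M(P)$ as $|m|\to\infty$.*

### Previous proofs

The known proofs have two steps.

The first step diagonalizes the full twist. For this, [CK] uses semisimplicity of the Temperley–Lieb algebra, Wenzl's idempotents, and Jones's computation of the twist in each irreducible representation. Formulas for the traces of the idempotents then clear the denominators. As noted in [CK], one can instead use Yokota's twisting formula [Y], which also comes from representation theory. Cai and Todd [CT] treat the ordinary and colored polynomials together, using a cellular basis and Jucys–Murphy elements. The shortest standard route we know uses the closures of the Jones–Wenzl projectors, which form an eigenbasis for the twist on the skein module of the solid torus [BHMV, Li]. For two strands, direct recurrences are familiar; see [S] for a recent application to the $Q$-polynomial.

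The second step quotes the limit theorem of Boyd [B2] and Lawton [La]. Lawton's proof and its later refinements [D, BGMP] rest on estimates for the measure of the set where a polynomial with few terms is small.

### What is new

The convergence theorems below are due to the authors just named. Our contribution is a simpler proof of each step.

1. We prove a linear recurrence for the twisted brackets directly, by a one-paragraph induction on the number of strands (Lemma 2). No idempotent, eigenvector, skein-module basis or trace formula is needed.
2. We prove the Boyd–Lawton theorem in full rather than quoting it. One application of Jensen's formula (Lemma 4) replaces the measure estimates.

Apart from Jensen's formula and the basic properties of the bracket, we use only Cramer's rule, Weierstrass approximation and monotone convergence.

Several ingredients have precedents. Pulling a cap through a twist is a standard move, used for example by Rozansky [R]. Lemma 4 belongs to the same family as the inequalities of de Bruijn–Springer [dBS] and Mahler [M]. Differentiating to remove one term of a polynomial appears in [La] and [DS]. The approximation step in Proposition 5 is Boyd's [B1].

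## 2. The twist recurrence

We use the Kauffman bracket $\langle D\rangle\in\mathbb Z[A^{\pm1}]$, normalized by $\langle\varnothing\rangle=1$, and put $q=-A$. We need the following standard facts [K; Li, Chapter 3].

- The bracket depends only on the framed link represented by the diagram $D$.
- A braid crossing expands as $\sigma_i=A\,\mathbf 1+A^{-1}e_i$. Here $\mathbf 1$ is the vertical smoothing, and $e_i$ is a cap and a cup on strands $i$ and $i+1$.
- A positive curl contributes a factor $-A^3=q^3$.
- If $D$ is a diagram of $L$ with writhe $w$, then
$$\langle D\rangle=-q^{3w}(q^2+q^{-2})\,V_L(q^{-4}).\tag{1}$$

In particular, $M(\langle D\rangle)=M(V_L)$.

Mark a box in $D$ that contains $n$ parallel vertical strands, and think of them as drawn on a flat ribbon. For $m\in\mathbb Z$, let $D_m$ be the result of giving the ribbon $m$ full twists, with the strands framed by the ribbon. One such twist is drawn as the braid $(\sigma_1\cdots\sigma_{n-1})^n$ with a positive curl on each strand. If the box contains the strands encircled by $U$, then $D_m$ is a diagram of $L_m$.

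Put $\mu_k=q^{k(k+2)}$, and let $E$ be the shift operator on sequences, $(Eb)(m)=b(m+1)$. In this section, $k$ runs over the nonnegative integers $n,n-2,n-4,\dots$

**Lemma 2.** *For every diagram $D$ with an $n$-strand box, the sequence $b(m)=\langle D_m\rangle$ is annihilated by $\prod_k(E-\mu_k)$.*

*Proof.* Draw $D_{m+1}$ as $D_m$ with one extra twist just above the box. Remove the $n$ curls of the extra twist and expand its $n(n-1)$ crossings. The term in which every smoothing is vertical is
$$q^{3n}A^{n(n-1)}\langle D_m\rangle=\mu_n\,b(m).$$

In every other term, the lowest $e_i$ puts a cap on two adjacent strands leaving the top of the box. These two strands and the cap form an arc on the ribbon. Pull this arc back along the ribbon and out through the bottom of the box. This preserves the framing and moves no other strand. The box now contains $m$ twists on $n-2$ strands, and the diagram outside it does not depend on $m$. Hence
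$$b(m+1)-\mu_n\,b(m)=\sum_{D'}c_{D'}\langle D'_m\rangle,$$
where each $D'$ has an $(n-2)$-strand box, and neither $D'$ nor $c_{D'}$ depends on $m$. For $n\le1$ the sum is empty. The lemma follows by induction on $n$. ∎

**Corollary 3.** *Let $h=\lfloor n/2\rfloor$. There are polynomials $W\in\mathbb Z[q]$ and $C_0,\dots,C_h\in\mathbb Z[q,x]$, depending only on $n$, such that $M(W)=1$ and*
$$W(q)\,\langle D_m\rangle=\sum_{j=0}^{h}C_j(q,q^m)\,\langle D_j\rangle\qquad(m\in\mathbb Z).\tag{2}$$

*Proof.* The $h+1$ characteristic roots $\mu_k$ are distinct and nonzero, so $b(m)=\sum_kc_k\mu_k^m$ with $c_k\in\mathbb Q(q)$. The equations for $m=0,\dots,h$ form a linear system for the $c_k$, with Vandermonde determinant $W=\prod_{k<k'}(\mu_{k'}-\mu_k)$. By Cramer's rule, $Wc_k=\sum_jw_{jk}\,b(j)$, where the cofactors $w_{jk}$ lie in $\mathbb Z[q]$. Take $C_j=\sum_kw_{jk}\,x^{k(k+2)}$. Finally, $W$ is monic and each of its zeros is $0$ or a root of unity, so $M(W)=1$. ∎

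## 3. The limit theorem

Write $\log^+u=\log\max(1,u)$. In pointwise statements on $\mathbb T$, we ignore the finitely many zeros of denominators.

**Lemma 4.** *If $f\in\mathbb C[z]$ has degree $d\ge1$ and $\varepsilon>0$, then*
$$\int_{\mathbb T}\log^+\frac{\varepsilon\,|f'|}{d\,|f|}\ \le\ \log(1+\varepsilon).$$

*Proof.* Let $\gamma_1,\dots,\gamma_d$ be the zeros of $f$. Put $\beta_i=\gamma_i$ if $|\gamma_i|\le1$, and $\beta_i=1/\bar\gamma_i$ otherwise. Define
$$\varphi=\frac{zf'}{d\,f}=\frac1d\sum_i\frac z{z-\gamma_i},\qquad \psi=\frac1d\sum_i\frac z{z-\beta_i}.$$
For $|z|\ge1$ we have
$$\operatorname{Re}\frac z{z-\beta_i}=\frac12+\frac{|z|^2-|\beta_i|^2}{2|z-\beta_i|^2}\ \ge\ \frac12.\tag{3}$$

For $z\in\mathbb T$, replacing $\gamma$ by $1/\bar\gamma$ changes $u=z/(z-\gamma)$ into $1-\bar u$, its reflection in the line $\operatorname{Re}u=\frac12$. Together with (3), this gives $\operatorname{Im}\varphi=\operatorname{Im}\psi$ and $|\operatorname{Re}\varphi|\le\operatorname{Re}\psi$ on $\mathbb T$. Therefore
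$$\max(1,\varepsilon|\varphi|)\le|1+\varepsilon\psi|\quad\text{on }\mathbb T.$$

The rational function $1+\varepsilon\psi$ has no pole in $|z|>1$, has no zero there by (3), and tends to $1+\varepsilon$ at infinity. It is thus $1+\varepsilon$ times a quotient of monic polynomials with all zeros in the closed unit disc. Jensen's formula gives $\int_{\mathbb T}\log|1+\varepsilon\psi|=\log(1+\varepsilon)$. ∎

For $\mathbf a\in\mathbb Z^r$ with $r\ge2$, let $\nu(\mathbf a)$ be the least value of $\max_i|v_i|$ over nonzero $\mathbf v\in\mathbb Z^r$ with $\mathbf v\cdot\mathbf a=0$. For example, $\nu(1,m)=|m|$ when $m\ne0$.

**Proposition 5** (Boyd–Lawton). *Let $P$ be a complex Laurent polynomial in $r$ variables, and put $P_{\mathbf a}(z)=P(z^{a_1},\dots,z^{a_r})$. Then $M(P_{\mathbf a})\to M(P)$ as $\nu(\mathbf a)\to\infty$.*

*Proof.* The claim is trivial if $P$ has at most one term. So let $P$ have $k+1\ge2$ terms, and scale it so that their coefficients have modulus at least $1$. When $\nu(\mathbf a)$ is large, distinct monomials of $P$ stay distinct in $f=P_{\mathbf a}$. Then $f$ has $k+1$ terms, with the same coefficients.

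Let $f_0$ be $f$ divided by its lowest power of $z$. For $0\le j<k$, let $f_{j+1}$ be $f_j'/\deg f_j$ divided by its lowest power of $z$. Each step removes one term and keeps the leading coefficient, so $f_k$ is a constant of modulus at least $1$. Hence, for $\varepsilon>0$,
$$\frac{\varepsilon^k}{|f|}\le\prod_{j=0}^{k-1}\frac{\varepsilon\,|f_{j+1}|}{|f_j|}\quad\text{on }\mathbb T.$$
Since $\log^+(uv)\le\log^+u+\log^+v$, Lemma 4 gives
$$0\ \le\ \int_{\mathbb T}\log\max(|f|,\varepsilon^k)-\log M(f)\ =\ \int_{\mathbb T}\log^+\frac{\varepsilon^k}{|f|}\ \le\ k\varepsilon.\tag{4}$$

For every continuous function $\Phi$ on $\mathbb T^r$,
$$\int_{\mathbb T}\Phi(z^{a_1},\dots,z^{a_r})\longrightarrow\int_{\mathbb T^r}\Phi\qquad\text{as }\nu(\mathbf a)\to\infty.$$
Indeed, for a monomial the two sides are eventually equal, and Laurent polynomials are uniformly dense in the continuous functions.

Apply this to $\Phi=\log\max(|P|,\varepsilon^k)$, and call its integral $I_\varepsilon$. By (4),
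$$I_\varepsilon-k\varepsilon\le\liminf\log M(P_{\mathbf a})\le\limsup\log M(P_{\mathbf a})\le I_\varepsilon.$$
As $\varepsilon\downarrow0$, monotone convergence gives $I_\varepsilon\to\log M(P)$. ∎

## 4. Proof of Theorem 1

Put
$$P(q,x)=\sum_{j=0}^{h}C_j(q,x)\,\langle D_j\rangle\ \in\ \mathbb Z[q^{\pm1},x].$$
By (1), Corollary 3 and Proposition 5,
$$M(V_{L_m})=M\big(W\langle D_m\rangle\big)=M\big(P(q,q^m)\big)\longrightarrow M(P).$$
Multiplying $P$ by a power of $q$ removes its negative exponents without changing $M(P)$. ∎

*Remark.* In [CK] the denominators are cleared by the smaller factor $1+t$. Both factors have Mahler measure $1$, so the choice does not affect Theorem 1. The smaller factor matters for their separate theorem on blocks of coefficients, which we do not reprove.

## 5. Several twist regions and colored polynomials

The same two steps give the other convergence results of [CK], their Corollary 2.3 and Theorem 2.4. Let $D$ have $s$ disjoint boxes. For $\mathbf m\in\mathbb Z^s$, let $D_{\mathbf m}$ be the diagram with $m_i$ twists in the $i$th box, and let $L_{\mathbf m}$ be the link it represents.

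Give every component of a link $L$ the zero framing. Let $L^{(\mathbf p)}$ be the framed link obtained by replacing each component $c$ by $p_c$ parallel copies. The colored Jones polynomials are given by the cabling formula [KM], which may be taken as their definition:
$$J_{N+1}(L)=\pm\sum_{\mathbf j}\Big(\prod_c(-1)^{j_c}\binom{N-j_c}{j_c}\Big)\big\langle L^{(\mathbf p)}\big\rangle,\qquad p_c=N-2j_c.\tag{5}$$
Here $0\le j_c\le N/2$, and the overall sign depends only on $N$ and the number of components.

**Theorem 6.** *Let $F(\mathbf m)$ be either $V_{L_{\mathbf m}}$ or $J_N(L_{\mathbf m})$ for a fixed $N$. There is an integer Laurent polynomial $P$ in $s+1$ variables such that $M(F(\mathbf m))\to M(P)$ as $\nu(1,m_1,\dots,m_s)\to\infty$.*

*Proof.* Call a family $F:\mathbb Z^s\to\mathbb Z[q^{\pm1}]$ *good* if
$$W(q)\,F(\mathbf m)=P(q,q^{m_1},\dots,q^{m_s})$$
for fixed integer Laurent polynomials $W$ and $P$ with $M(W)=1$. By Proposition 5, it suffices to show that our families are good.

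Sums and products of good families are good. So is the composite of a good family with an integer affine map of the parameters, and so is $q^{\ell(\mathbf m)}$ for any integer affine function $\ell$.

Applying (2) to each box in turn shows that $\langle D_{\mathbf m}\rangle$ is good, for every diagram with disjoint boxes. The writhe of $D_{\mathbf m}$ is affine in $\mathbf m$, so $V_{L_{\mathbf m}}$ is good by (1).

The self-writhe $w_c(\mathbf m)$ of each component $c$ of $D_{\mathbf m}$ is also affine in $\mathbf m$. Restore the zero framing by placing on $c$ a new one-strand box with $-w_c(\mathbf m)$ twists. Parallel copies of strands on a ribbon are just more strands on the same ribbon. Thus $L_{\mathbf m}^{(\mathbf p)}$ is obtained from one fixed diagram, the $\mathbf p$-parallel of $D$, by putting $m_i$ twists in the old boxes and $-w_c(\mathbf m)$ twists in the new ones. Its bracket is therefore good, and so is the sum (5). ∎

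In [CK] the cabling formula is written with the Jones polynomials of the parallels in place of their brackets. These are also good, by (1), so the proof covers that convention too.
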